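# Half the maximin share for SPLC valuations, by the last diminisher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri, Kulkarni, Kulkarni and Mehta proved that agents with separable piecewise-linear concave (SPLC) valuations can each be given half their maximin share in polynomial time. With equal entitlements, the same holds for the AnyPrice share. Their proof solves a linear program and rounds it using dual prices and cycle cancelling. We give a one-page, self-contained proof with no linear program and no graph. An SPLC valuation is affine on the unit box around the equal split, and the classical last-diminisher procedure can be run without leaving that box. Changing two thresholds improves the factor from $1/2$ to $n/(2n-1)$.

## 1. The theorem

There are $n$ agents and $m$ indivisible goods of $t$ types, with $k_j$ copies of type $j$. We call $k=(k_1,\dots,k_t)$ the *supply*. Agent $i$ values her $c$-th copy of type $j$ at $v_{ijc}$, where $v_{ij1}\ge v_{ij2}\ge\dots\ge0$ and $v_{ijc}=0$ for $c>k_j$. Values add across types.

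We describe a bundle by its vector of counts. Let $f_{ij}$ be the continuous function with $f_{ij}(0)=0$ and slope $v_{ijc}$ on $[c-1,c]$. The *SPLC valuation* of agent $i$ is
$$v_i(x)=\sum_{j=1}^t f_{ij}(x_j),\qquad x\in\mathbb R_{\ge0}^t .$$
By definition, $v_i$ is nondecreasing, concave, and **affine on every unit cube with integer corners**. Floors, ceilings and inequalities between vectors are coordinatewise.

The *maximin share* $\mathrm{MMS}_i$ [5] is the largest $z$ such that the goods can be partitioned into $n$ bundles, each worth at least $z$ to agent $i$.

The *AnyPrice share* $\mathrm{APS}_i$ at entitlement $1/n$ ([2]; [6, Definition 2.1]) is the largest $z$ for which there is a random set of goods that is always worth at least $z$ to agent $i$ and contains each individual good with probability at most $1/n$. A uniformly random part of a maximin partition shows that $\mathrm{APS}_i\ge\mathrm{MMS}_i$.

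**Theorem** (Chekuri, Kulkarni, Kulkarni and Mehta [6]). *For SPLC valuations, there is an allocation $(A_1,\dots,A_n)$ with*
$$v_i(A_i)\ \ge\ \tfrac12\,\mathrm{APS}_i\ \ge\ \tfrac12\,\mathrm{MMS}_i\qquad\text{for every agent } i,$$
*and it can be computed deterministically in polynomial time.*

This is the title result of [6]: Theorems 4.1 and 4.2 of the arXiv version, with the extension to APS stated after them. That paper's separate result on submodular valuations is not treated here.

## 2. Previous work and what is new

**Previous results.** SPLC valuations are submodular. For submodular valuations, Ghodsi et al. [8] obtained $1/3$ of the MMS, and Ben Uziahu and Feige [3] obtained $10/27$. The latter is still listed as the best known factor in September 2026 [7, Table 1]. For SPLC valuations, $1/2$ is the best constant I know of, and the proof in [6] is the only proof of it I know of.

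That proof follows a plan familiar from additive valuations [1]. First give away the large goods one at a time. Then divide the rest so that each agent falls short of a fractional benchmark by at most one good. The existence proof in [6] gets the fractional allocation from a market equilibrium. The algorithm uses the equal split $k/n$, whose value is compared with the shares through concave extensions.

Most of the work lies in the rounding step [6, Section 4.2], which proceeds as follows:

1. Solve a welfare-maximizing linear program.
2. Arrange that each agent holds at most one fractional copy of each type.
3. Derive prices and an equal value-per-price property from complementary slackness.
4. Cancel cycles in a price-weighted allocation graph.
5. Root the resulting forest and round along it.

**What is new.** We keep the two-phase plan and the benchmark $v_i(k/n)$, and replace all five rounding steps by one short induction (Lemma 1). The rounding lemma of [6] handles arbitrary feasible targets, but the theorem needs only the equal split. There all agents have the same fractional bundle, so all their valuations are affine on one common box.

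The remaining ingredient, Lemma 2, combines the standard single-good reduction with Jensen's inequality. Market equilibria are not needed. The algorithm takes $O(nm+n^2t)$ arithmetic operations. Section 4 obtains the factor $n/(2n-1)$, which to my knowledge has not been stated for SPLC valuations.

**Credit for the method.** The last-diminisher procedure is due to Banach and Knaster [10]. For additive valuations, Lemma 1 and its sharpening in Section 4 follow from Suksompong's discrete moving knife [11, Theorem 1]. Hummel and Hetland [9] obtain $n/(2n-1)$ for additive valuations under cardinality constraints. They use bags holding between $\lfloor |C|/n\rfloor$ and $\lceil |C|/n\rceil$ goods of each category $C$, which keeps the allocation feasible. We use the same restriction to make concave valuations behave additively.

Once this link is seen, one could also finish by appealing to [9], or to the envy-based algorithm of Biswas and Barman [4]. The direct argument below is shorter, since it needs no reduction to ordered instances, no exchanges of goods and no envy graph.

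## 3. The proof

**Lemma 1.** *Suppose that, for each $i$, no single good in the supply $k$ is worth more than $\delta_i\ge0$ to agent $i$. Then $k$ can be divided among the $n$ agents so that each agent $i$ gets value at least $v_i(k/n)-\delta_i$.*

*Proof.* We use induction on $n$. A lone agent takes everything, so let $n\ge2$. Every $v_i$ is affine on the box
$$Q=\{x:\ \lfloor k/n\rfloor\le x\le\lceil k/n\rceil\}.$$

Hand the bundle $B=\lceil k/n\rceil$ to any agent, and apply the following rule.

> While some agent $i$ has $v_i(B)>v_i(k/n)$, she takes over $B$ and removes one good from it, keeping $B$ in $Q$.

She can do so, because $v_i(B)>v_i(k/n)$ implies $B\ne\lfloor k/n\rfloor$. The process stops after at most $t$ removals, and the last holder $h$ leaves with $B$. She valued the bundle at $v_h(k/n)$ or more when she received it, and she then removed at most one good. Hence $v_h(B)\ge v_h(k/n)-\delta_h$.

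The equal split of the remaining goods, $y=(k-B)/(n-1)$, also lies in $Q$. To see this, write $k_j=qn+a$ with $0\le a\le n-1$. If $a=0$, then $y_j=q$. Otherwise $y_j$ equals $q+\frac{a}{n-1}$ or $q+\frac{a-1}{n-1}$, and both lie in $[q,q+1]$.

Since $k/n=\frac1nB+\frac{n-1}{n}y$ and $v_i$ is affine on $Q$,
$$v_i(k/n)=\tfrac1n\,v_i(B)+\tfrac{n-1}{n}\,v_i(y). \tag{1}$$
The process has stopped, so $v_i(B)\le v_i(k/n)$ for every $i$. Therefore $v_i(y)\ge v_i(k/n)$. Apply the induction hypothesis to the other $n-1$ agents and the supply $k-B$. ∎

**Lemma 2.** *Let $1\le r\le n$, and let $k'$ be the supply left after deleting any $n-r$ goods. Then $v_i(k'/r)\ge\mathrm{APS}_i$, where the share refers to the original instance.*

*Proof.* Let $S$ be a random set witnessing $\mathrm{APS}_i$, and let $X$ be its vector of counts. By the union bound, $S$ avoids the deleted goods with probability at least $r/n$. Condition on this event. Each remaining good now lies in $S$ with probability at most $1/r$, so $\mathbb E X\le k'/r$. By monotonicity and concavity,
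$$v_i(k'/r)\ \ge\ v_i(\mathbb E X)\ \ge\ \mathbb E\,v_i(X)\ \ge\ \mathrm{APS}_i .\qquad∎$$

**Proof of the Theorem.** Let $r$ be the current number of agents and $k'$ the current supply. While some remaining agent $i$ values some remaining good at $\frac12v_i(k'/r)$ or more, she takes that good and leaves. By Lemma 2, she gets at least $\frac12\mathrm{APS}_i$.

If everyone leaves, hand out any leftover goods arbitrarily. Otherwise, apply Lemma 1 to the remaining agents and goods, with $\delta_i=\frac12v_i(k'/r)$. Each of these agents gets at least $\frac12v_i(k'/r)$, which is at least $\frac12\mathrm{APS}_i$ by Lemma 2.

For the running time, first tabulate the $f_{ij}$ at the integers, using $O(nm)$ additions. The two phases have $n$ rounds in total, one per departing agent. In a round, evaluating the equal split, the single goods and the starting bundle for all agents takes $O(nt)$ operations. Each of the at most $t$ removals takes $O(n)$ more. The total is $O(nm+n^2t)$, and no share is ever computed.

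Every value used in a round with $r$ agents is a combination of at most $m$ input values, with coefficients that are multiples of $1/(2r)$ in $[0,1]$. All numbers therefore have polynomial bit length. ∎

## 4. Supplements

The proof above is complete and does not depend on this section.

### Why the box is needed

Take $n=2$, $k=(2,2)$ and $v(x)=\min(x_1,1)+\min(x_2,1)$. The equal split is worth $2$. The bundle $(2,0)$ is worth only $1$, yet giving it away leaves the other agent with value $1$. So for SPLC valuations, removing a cheap bundle can lower the value of the equal split. Identity (1) shows that this cannot happen for a bundle in $Q$.

### The factor $n/(2n-1)$

**Proposition.** *Lemma 1 holds with the loss $\delta_i$ replaced by $(1-\frac1n)\delta_i$. The Theorem holds with $\frac12$ replaced by $\rho=\frac{n}{2n-1}$.*

*Proof.* In Lemma 1, let agent $i$ take over the bundle only when $v_i(B)>v_i(k/n)+\delta_i/n$. The case $n=1$ and the argument that a good can be removed are unchanged. The last holder now has
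$$v_h(B)\ge v_h(k/n)-(1-\tfrac1n)\delta_h .$$
When the process stops, (1) gives $v_i(y)\ge v_i(k/n)-\frac{\delta_i}{n(n-1)}$ for every $i$. Equivalently,
$$v_i(y)-\left(1-\tfrac1{n-1}\right)\delta_i\ \ge\ v_i(k/n)-\left(1-\tfrac1n\right)\delta_i ,$$
which completes the induction.

In the proof of the Theorem, use the threshold $\rho\,v_i(k'/r)$ for single goods. An agent who leaves in the first phase gets at least $\rho\,\mathrm{APS}_i$. In the second phase take $\delta_i=\rho\,v_i(k'/r)$. Since $r\le n$, each remaining agent gets at least
$$\left(1-(1-\tfrac1r)\rho\right)v_i(k'/r)\ \ge\ \left(1-(1-\tfrac1n)\rho\right)\mathrm{APS}_i\ =\ \rho\,\mathrm{APS}_i .$$
The running time is unchanged. ∎

### The price definition of APS

The AnyPrice share can also be defined as the value an agent can afford with $1/n$ of the total price, under the worst nonnegative prices with positive total. The two definitions are equivalent [2]. Lemma 2 can also be checked directly for the price definition, so even this equivalence is not needed.

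Put $z=k'/r$, and let $w_j\ge0$ be the right slope of $f_{ij}$ at $z_j$. Concavity gives
$$v_i(x)\le v_i(z)+w\cdot(x-z)\qquad\text{for all }x\ge0 .$$
Fix $\varepsilon>0$. Price each remaining good of type $j$ at $w_j$, and each deleted good at $w\cdot z+\varepsilon$. The total price is $n\,(w\cdot z)+(n-r)\varepsilon$.

If this total is zero, then $k'=k$ and $w\cdot k=0$, so $\mathrm{APS}_i\le v_i(k)\le v_i(z)$. Otherwise the prices are admissible and the budget is less than $w\cdot z+\varepsilon$. An affordable bundle then contains no deleted good, and so it is worth at most $v_i(z)+\varepsilon$. Letting $\varepsilon\to0$ gives $\mathrm{APS}_i\le v_i(z)$.
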